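\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cNI}{{\mathcal{NI}}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bNil}{{\mathbf{Nil}}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\et}{{\mathrm{et}}}
\newcommand{\zar}{{\mathrm{zar}}}
\newcommand{\oo}{\otimes}
\newcommand{\op}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Relative nil groups and matrix substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

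\begin{abstract}
We give a short proof of the theorem of Sadhu and Weibel that, for a ring
map $f:A\to B$, the groups $NK_n(f)$ and $N\Pic(f)$ are continuous modules
over the big Witt vectors of $A$. The action is defined by substituting a
matrix for the polynomial variable, and continuity reduces to one
determinant. Their theorem on the \'etale cohomology of $N\Pic$ then
follows by a trace argument.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f:X\to S$ be a map of schemes. The pairs $(L,\theta)$, with $L$ a
line bundle on $S$ and $\theta$ a trivialization of $f^*L$, form a group
$\Pic(f)$ up to isomorphism. This is Bass' relative Picard group
\cite{Bass-Tata}, and it lies in an exact sequence
\begin{equation}\label{seq:Pic}
\cO^\times(S)\to\cO^\times(X)\to\Pic(f)\to\Pic(S)\to\Pic(X).
\end{equation}
Similarly, $K_n(f)$ denotes $\pi_n$ of the homotopy fiber of the map
$K(S)\to K(X)$ of nonconnective spectra. For either functor $F$, we write
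$NF(f)$ for the kernel of the map $F(f[t])\to F(f)$ given by $t=0$.

Our purpose is to simplify the proof of the following theorem of Sadhu and
Weibel \cite[Theorem 0.3]{SW}. Here $W(A)$ is the ring of big Witt vectors.

\begin{theorem}\label{main}
Let $f:A\to B$ be any map of commutative rings.
\begin{enumerate}
\item For every integer $n$, $NK_n(f)$ is a continuous $W(A)$-module.
\item So is $N\Pic(f)$.
\item The determinant $NK_0(f)\to N\Pic(f)$ is $W(A)$-linear.
\end{enumerate}
\end{theorem}

\noindent(See Theorems \ref{NK} and \ref{NPic}.)
For a single ring, (1) is due to Stienstra \cite{St}, following Bloch
\cite{Bl}; see also \cite{W81}. The proof in \cite{SW} lets the
$K$-theory of endomorphisms act on relative Nil groups. It passes to $W(A)$
using Almkvist's theorem, Frobenius and Verschiebung functors, and
Stienstra's projection formula. Versions of that formula also underlie
\cite{Gru}, \cite{Tab} and \cite{Sos}.

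We use none of these tools. A square matrix $\alpha$ over $A$ acts on
$NK_n(f)$ by the substitution $t\mapsto\alpha t$. For $n\ge1$, the
Fundamental Theorem of $K$-theory shows that each element is a product
$[1-ty]\cdot\xi$ with $y$ nilpotent. The substitution changes the first
factor to $[\det(1-ty\alpha)]$. The module axioms and continuity both
follow from this.

The module structure also gives a quick proof of
\cite[Theorem 0.2]{SW}. An affine map $f$ is called {\it faithful} if
$\cO_S\to f_*\cO_X$ is injective. We write $\cNI$ for the Zariski
sheafification of $U\mapsto N\Pic(f\times_SU)$.

\begin{theorem}\label{sheaf}
Suppose that $f:X\to S$ is faithful and affine.
\begin{enumerate}
\item $\cNI$ is an \'etale sheaf, with global sections $N\Pic(f)$.
\item $H^q_\zar(S,\cNI)\cong H^q_\et(S,\cNI)$ for all $q$.
\item When $S$ is affine, these groups vanish for $q\ne0$.
\end{enumerate}
\end{theorem}

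\noindent This is proven in Section \ref{sec:sheaf}, with no use of
seminormal or subintegral extensions. No result of \cite{SW} is assumed
below. The computations of negative $K$-groups which close that paper are a
separate matter, and we do not discuss them.

\section{The Witt vector action on $NK_n(f)$}

Let $R$ be a commutative ring. The additive group of $W(R)$ is
$(1+TR[[T]])^\times$, the product $*$ satisfies $(1-aT)*(1-bT)=1-abT$, and
the subgroups $I_m=1+T^mR[[T]]$ are ideals. A module is {\it continuous}
if each of its elements is annihilated by some $I_m$. For a square matrix
$\alpha$ over $R$, set $\chi(\alpha)=\det(1-T\alpha)$. In the ring $W(R)$,
\begin{equation}\label{eq:chi}
\chi(\alpha\oplus\beta)=\chi(\alpha)+\chi(\beta),\qquad
\chi(\alpha\oo\beta)=\chi(\alpha)*\chi(\beta),
\end{equation}
and $\chi(1)$ is the unit. (It suffices to check this for generic
matrices, which can be diagonalized over a field.) Any
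$1+a_1T+\dots+a_mT^m$ equals $\chi(\alpha)$ for a {\it companion matrix}
$\alpha$, namely multiplication by $s$ on $R[s]/(s^m+a_1s^{m-1}+\dots+a_m)$.

In this section $f:A\to B$ is a map of $R$-algebras. For
$\alpha\in M_d(R)$, let $E_\alpha$ be the $R[t]$-bimodule $R[t]^d$, on
which $t$ acts as $\alpha t$ from the left and as $t$ from the right.
For each $R$-algebra $C$, we get an exact functor
$P\mapsto P\oo_{R[t]}E_\alpha$ on the category $\bP(C[t])$ of finitely
generated projective modules. It turns a matrix $g(t)$ into $g(\alpha t)$.
This functor commutes with base change in $C$, and becomes $P\mapsto P^d$
at $t=0$. It therefore induces an endomorphism $\op\alpha$ of $NK_n(f)$
for every $n$. Taking sums and tensor products of bimodules, we find that
\begin{equation}\label{eq:op}
\op{\alpha\oplus\beta}=\op\alpha+\op\beta,\qquad
\op{\alpha\oo\beta}=\op\alpha\op\beta,\qquad \op1=\mathrm{id}.
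\end{equation}

Everything rests on the next lemma. We first deduce the theorem from it.

\begin{lemma}\label{key}
For each $x\in NK_n(f)$ there is an $m$ such that $\op\alpha x$ depends
only on the class of $\chi(\alpha)$ in $W(R)/I_m$.
\end{lemma}

\begin{theorem}\label{NK}
For every integer $n$, the group $NK_n(f)$ has a unique continuous
$W(R)$-module structure with $\chi(\alpha)*x=\op\alpha x$ for all $\alpha$.
It is natural in $f$.
\end{theorem}

\begin{proof}
Given $x$ and $w\in W(R)$, take $m$ as in Lemma \ref{key}, choose $\alpha$
with $\chi(\alpha)\equiv w$ modulo $I_m$, and set $w*x=\op\alpha x$. By the
lemma, the choices do not matter. Each module axiom involves only finitely
many elements of $NK_n(f)$. Using one $m$ for all of them, the axiom follows
by comparing \eqref{eq:chi} with \eqref{eq:op}. As $w*x$ depends only on $w$
modulo $I_m$, we have $I_m*x=0$. Uniqueness and naturality are clear from
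the formula.
\end{proof}

The case $R=A$ is Theorem \ref{main}(1).

\smallskip
Let $\bNil(C)$ be the exact category of pairs $(N,\nu)$, where $\nu$ is a
nilpotent endomorphism of an object $N$ of $\bP(C)$. The functor
$N\mapsto(N,0)$ makes $K_n(C)$ a natural summand of $K_n\bNil(C)$, and we
write $\Nil_n(C)$ for the quotient. We use the Fundamental Theorem in its
standard form (\cite{Gra}; \cite[V.7.1, V.8.1--2, III.4.1]{WK}):

\begin{itemize}
\item[(a)] Put $u=1/t$. Sending $(N,\nu)$ to the complex
$u-\nu:N[u]\to N[u]$ identifies $K\bNil(C)$ with the connective cover of the
fiber of $K(C[u])\to K(C[u,1/u])$. For $n\ge1$, the boundary map $\partial$
induces an isomorphism from $NK_n(C)\subset K_n(C[t])$ onto $\Nil_{n-1}(C)$.
\item[(b)] For every $n$, the inclusions of $C[v]$ and $C[1/v]$, together
with the product with $[v]$, identify $K_{n+1}(C[v,1/v])$ with
$K_{n+1}(C)\oplus NK_{n+1}(C)^2\oplus K_n(C)$.
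\end{itemize}

\noindent These maps come from maps of spectra which are natural in $C$.
Taking fibers along $A\to B$ and applying the 5-lemma, we get the
isomorphisms in (a) and (b) with $f$ in place of $C$.

\begin{proof}[Proof of Lemma \ref{key}]
By (b), the product with $[v]$ embeds $NK_n(f)$ in $NK_{n+1}(f[v,1/v])$, and
it commutes with each $\op\alpha$. So we may assume that $n\ge1$.

The category $\bNil(C)$ is the union of the exact categories $\bNil^m(C)$
defined by $\nu^m=0$, and $K$-theory commutes with filtered colimits. Hence
$\partial x$ is the image of some $\xi\in K_{n-1}\bNil^m(f)$. We show that
this $m$ works.

Set $\Lambda=R[y]/(y^m)$, and let $y$ act as $\nu$ on each $(N,\nu)$ in
$\bNil^m(C)$. The functor
\[
\bP(\Lambda[t])\times\bNil^m(C)\to\bP(C[t]),\qquad
(P,N)\mapsto P\oo_\Lambda N,
\]
is biexact and natural in $C$, so it gives a product
\[
K_1(\Lambda[t])\oo K_{n-1}\bNil^m(f)\to K_n(f[t]).
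\]
The same tensor product pairs the fiber sequence (a) for $\Lambda$ into the
one for $C$; on the first terms it sends $(P,\mu)$ and $N$ to
$(P\oo_\Lambda N,\mu\oo1)$. Thus $\partial(a\cdot\xi)=\pm(\partial a)\cdot\xi$.
For the unit $1-ty=(u-y)/u$ of $\Lambda[t]$, this gives
\[
\partial\bigl([1-ty]\cdot\xi\bigr)
=\pm\bigl([\Lambda,y]-[\Lambda,0]\bigr)\cdot\xi .
\]
Here $[\Lambda,y]\cdot\xi=\partial x$, while $[\Lambda,0]\cdot\xi$ vanishes in
$\Nil_{n-1}(f)$. Moreover $[1-ty]\cdot\xi$ is zero at $t=0$, so it lies in
$NK_n(f)$. Changing the sign of $\xi$ if necessary, we conclude from (a) that
\begin{equation}\label{eq:product}
x=[1-ty]\cdot\xi .
\end{equation}

Since $\oo_{R[t]}E_\alpha$ commutes with $\oo_\Lambda N$, we have
$\op\alpha x=[1-ty\alpha]\cdot\xi$. The matrix $1-ty\alpha$ is the identity
modulo the nilpotent element $y$, so elementary row operations make it
diagonal. Its class in $K_1(\Lambda[t])$ is therefore that of its
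determinant, and
\[
\op\alpha x=[\det(1-ty\alpha)]\cdot\xi .
\]
As $(ty)^m=0$, the right side depends only on $\chi(\alpha)$ modulo $T^m$.
\end{proof}

\begin{remark}
For $NK_1$ of a ring, \eqref{eq:product} is Higman's trick, which puts every
element in the form $[1-t\nu]$. Splitting a boundary map by a product with a
unit is also the classical device behind (b).

The proof shows that $w*x=[w(ty)]\cdot\xi$, and that $\partial$ carries
$\op\alpha$ to the operation $(N,\nu)\mapsto(N^d,\alpha\oo\nu)$. So our
module structure is the one in \cite[\S5]{SW}.
\end{remark}

\section{Transfers and $N\Pic(f)$}

From now on, all rings are commutative and $R=A$. For an $A$-algebra $C$,
we write $f_C$ for $C\to B\oo_AC$.

Let $i:A\to D$ be a finite free algebra. Extension and restriction of
scalars give maps $i^*:NK_0(f)\to NK_0(f_D)$ and $i_*:NK_0(f_D)\to NK_0(f)$,
which commute with base change in $A$. For $\beta\in M_d(D)$, let $\beta_A$ be
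the matrix of $\beta$ in an $A$-basis of $D^d$. Then
\begin{equation}\label{eq:transfer}
\op{\beta_A}=i_*\op\beta\, i^*,
\end{equation}
because both sides are given by the $A[t]$-bimodule $E_\beta$.
For $\beta=s$ in $D=A[s]/(s^m-a)$, this is the formula for the action of
$1-aT^m$ used in \cite[\S1]{W87} and \cite[\S3]{SW}. We also recall from
\cite[III.9.4]{Bou} that, for any finite free algebra,
\begin{equation}\label{eq:norm}
\det(\beta_A)=\mathrm{Norm}_{D/A}(\det\beta).
\end{equation}

In Bass' description of $K_0(f)$ (\cite[VII.5]{Bass};
\cite[II.2.10, IV.1.11]{WK}), each element is a triple $[P,\theta,Q]$, with
$P,Q$ in $\bP(A)$ and $\theta:f^*P\cong f^*Q$. The determinant
$K_0(f)\to\Pic(f)$ is onto, as $[L,\theta,A]$ maps to $(L,\theta)$. It kills
$[P,\theta,Q]$ exactly when $\det\theta=f^*\lambda$ for some
$\lambda:\det P\cong\det Q$. Applying this to $f[t]$ and passing to summands,
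we see that $NK_0(f)\to N\Pic(f)$ is onto. Call its kernel $NSK_0(f)$.

The absolute form of the next lemma is due to Dayton and Weibel \cite{DW},
and a relative form appears in the proof of \cite[3.3]{SW}. Here is a direct
argument.

\begin{lemma}\label{SK}
The transfer $i_*$ maps $NSK_0(f_D)$ into $NSK_0(f)$.
\end{lemma}

\begin{proof}
Let $x=[P,\theta,Q]$ be in $NSK_0(f_D)$, with $\det\theta=f^*\lambda$. Adding
a trivial triple, we may take $Q$ free of rank $r\ge1$ over $D[t]$. Since $x$
vanishes at $t=0$, $P$ also has rank $r$. A projective module of constant
rank over a semilocal ring is free, so $P$ is free over $D[t]$ locally on
$\Spec A[t]$. Thus, locally on $\Spec A[t]$, there is an isomorphism
$\phi:P\cong Q$ whose determinant over $D[t]$ is $\lambda$.

Two choices of $\phi$ differ by a matrix of determinant $1$, and so do
$f^*\phi$ and $\theta$. By \eqref{eq:norm}, the determinants of the maps
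$\phi$ over $A[t]$ glue to an isomorphism
$\lambda':\det(i_*P)\cong\det(i_*Q)$, and $f^*\lambda'=\det(i_*\theta)$.
Hence $\det(i_*x)=0$.
\end{proof}

\begin{theorem}\label{NPic}
$NSK_0(f)$ is a $W(A)$-submodule of $NK_0(f)$. Hence the quotient $N\Pic(f)$
is a continuous $W(A)$-module, and the determinant is $W(A)$-linear.
\end{theorem}

\begin{proof}
Each $w*x$ equals $\op\alpha x$ for a companion matrix $\alpha$. Such a
matrix is $s_A$ for an element $s$ of a finite free algebra $D$, so
$\op\alpha=i_*\op s\,i^*$. The maps $i^*$ and $\op s$ are induced by ring
homomorphisms (the second by $t\mapsto st$), so they preserve $NSK_0$.
By Lemma \ref{SK}, so does $i_*$.
\end{proof}

This finishes the proof of Theorem \ref{main}. Note that $i_*$ and
\eqref{eq:transfer} now descend to $N\Pic$.

\section{\'Etale descent for $N\Pic(f)$}\label{sec:sheaf}

Fix $f:A\to B$, and write $M(C)=N\Pic(f_C)$ for an $A$-algebra $C$. The
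following localization property goes back to Vorst \cite{Vorst}; for $N\Pic$
of a ring it is \cite[4.2]{W91}.

\begin{lemma}\label{localize}
For $h\in C$, the group $M(C_h)$ is the direct limit of
$M(C)\to M(C)\to\cdots$, where each map is $\op h$.
\end{lemma}

\begin{proof}
By \eqref{seq:Pic} and the 5-lemma, it is enough to prove this for $NF(C)$,
where $C$ is any ring and $F$ is either the units or $\Pic$. Both functors
commute with direct limits. The limit of $C[t]$ along $t\mapsto ht$ is the
pullback $C'=C\times_{C_h}C_h[t]$. Since $C_h[t]\to C_h$ is a split
surjection, Milnor's units--$\Pic$ sequence \cite[I.3.10]{WK} gives
$F(C')=F(C)\oplus NF(C_h)$.
\end{proof}

The idea of deriving \'etale descent from the Witt vector action is van der
Kallen's \cite{vdK}, who treated $NK_*$ of a ring. In our situation, it is
enough to look at leading coefficients.

\begin{proposition}\label{cech}
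If $A\to A'$ is \'etale and faithfully flat, then
\[
0\to M(A)\to M(A')\to M(A'\oo_AA')\to\cdots
\]
is exact.
\end{proposition}

\begin{proof}
For an $A$-algebra $C$, let $H(C)$ be the cohomology, in a fixed degree, of the
corresponding complex for $C\to C\oo_AA'$. It is a continuous $W(C)$-module.
Formula \eqref{eq:transfer} and Lemma \ref{localize} hold for $H$, as they hold
naturally for each term of the complex. If there is an $A$-algebra map
$A'\to C$, the complex is contractible and $H(C)=0$.

Let $\eta\in H(A)$, and let $\fa\subset W(A)$ be its annihilator. We claim
that $I_k\subset\fa+I_{k+1}$ for all $k\ge1$. Since $I_1=W(A)$, and $\fa$
contains some $I_m$, this will show that $\eta=0$.

Let $\fm$ be a maximal ideal of $A$. An \'etale algebra is locally standard
\'etale \cite[Tag 00UE]{Stacks}. So there are a finite free algebra
$i:A\to D$, an element $h\in D$ and an $A$-algebra map $A'\to D_h$, such that
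$D_h$ is \'etale over $A$ and $D_h/\fm D_h\ne0$. Then $H(D_h)=0$, and
therefore $\op{h^e}\,i^*\eta=0$ for some $e\ge1$.

Given $z\in D$, choose a matrix $\gamma$ over $D$ with $\chi(\gamma)=1-zT^k$,
and put $\beta=h^e\gamma$. Then
$\op{\beta_A}\eta=i_*\op\gamma\op{h^e}\,i^*\eta=0$. By \eqref{eq:norm}, the
ideal $\fa$ thus contains
\[
\chi(\beta_A)=\mathrm{Norm}(1-h^{ek}zT^k)
\equiv1-\Tr_{D/A}(h^{ek}z)\,T^k\pmod{T^{k+1}}.
\]
Now $D_h/\fm D_h$ is a direct factor of the artinian ring $D/\fm D$, contained
in the ideal generated by $h^{ek}$. It is a nonzero product of separable
extensions of $A/\fm$, so its trace map is not zero. Hence the ideal
$\Tr_{D/A}(h^{ek}D)$ of $A$ is not contained in $\fm$. As $\fm$ varies, these
ideals have sum $A$. Thus $\fa\cap I_k$ maps onto $I_k/I_{k+1}\cong A$,
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sheaf}]
If $U$ is flat over $S$ then $f\times_SU$ is faithful, so its pairs
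$(L,\theta)$ have no nontrivial automorphisms. By descent for line bundles,
$U\mapsto\Pic(f\times_SU)$ is therefore an \'etale sheaf on smooth
$S$-schemes. The same holds with $U[t]$ in place of $U$, and hence for the
kernel $U\mapsto N\Pic(f\times_SU)$. This presheaf is thus already $\cNI$,
which proves (1).

Suppose that $U$ is affine and \'etale over $S$. By Proposition \ref{cech},
the higher \v Cech cohomology of $\cNI$ vanishes for every \'etale cover of
$U$ by finitely many affines. This includes finite covers by affine opens.
Cartan's criterion \cite[Tag 03F9]{Stacks} gives
$H^q_\et(U,\cNI)=H^q_\zar(U,\cNI)=0$ for $q>0$, whence (3). It follows that the
higher direct images of $\cNI$ along $S_\et\to S_\zar$ vanish, and the Leray
spectral sequence gives (2).
\end{proof}

\end{document}
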